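\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}

\title[Hardy--Moser--Trudinger inequalities on general domains]{The sharp Hardy--Moser--Trudinger inequality and its extremals on general domains in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Moser's inequality in $\R^n$, $n\ge2$, keeps its sharp exponent when the sharp Hardy term is subtracted from the $n$-Dirichlet energy. This holds on convex and mean convex domains with the distance to the boundary, and on arbitrary open sets with Davies' mean distance. The constant depends only on $n$, and singular weights are allowed. In particular, we prove Nguyen's $n$-dimensional form of the Wang--Ye conjecture. We also show that these inequalities have extremals whenever the domain has finite measure.
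\end{abstract}
\maketitle

\section{Introduction}

Throughout, $n\ge 2$, $\Omega\subsetneq\R^n$ is nonempty and open, $d(x)=\operatorname{dist}(x,\partial\Omega)$, and
\[
p=\frac n{n-1},\qquad \gamma=\frac{n-1}{n},\qquad \alpha_n=n\,|S^{n-1}|^{1/(n-1)}.
\]
For $0\le\beta<n$ we put $d\mu=|x|^{-\beta}dx$ and $\alpha=(1-\beta/n)\alpha_n$. For $0\le V\in L^1_{loc}(\Omega)$ let
\[
H_V(u)=\int_\Omega|\nabla u|^n\,dx-\int_\Omega V|u|^n\,dx .
\]
We study the inequality
\begin{equation}\label{HMT}
\sup\Big\{\int_\Omega e^{\alpha|u|^p}\,d\mu:\ u\in C_c^\infty(\Omega),\ H_V(u)\le1\Big\}<\infty .
\end{equation}

\subsection*{Known results}
For $V=0$, \eqref{HMT} is due to Moser \cite{Mo} if $\beta=0$ and to Adimurthi and Sandeep \cite{AS} if $\beta>0$. Extremals exist by \cite{CC,Fl,Lin,CRN}.

Wang and Ye \cite{WY} proved \eqref{HMT}, and the existence of an extremal, on the unit disc with $V=(1-|x|^2)^{-2}$ and $\beta=0$. Other potentials and singular weights on the disc are treated in \cite{Tin,YZ,Ho}. Wang and Ye conjectured \eqref{HMT} for bounded convex planar domains with $V=1/(4d^2)$ and $\beta=0$. Lu and Yang \cite{LY} proved this using the Riemann mapping theorem.

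For $n\ge3$, \eqref{HMT} holds on the unit ball with $V=(2\gamma)^n(1-|x|^2)^{-n}$. This was proved by Nguyen \cite{Ng}; see also Liang, Lu, Wang and Yang \cite{LLWY}. These papers also prove a version with the hyperbolic volume, conjectured in \cite{MST}. Recently Do, Ganguly, Lam and Lu \cite{DGLL} subtracted further radial remainder terms on the ball. All these proofs use hyperbolic symmetrization.

Nguyen \cite[Section 1]{Ng} left two problems.
\begin{enumerate}
\item He conjectured \eqref{HMT} for every bounded convex $\Omega\subset\R^n$ with $V=\gamma^nd^{-n}$.
\item He asked whether extremals exist on the ball when $n\ge3$, and in which space.
\end{enumerate}
To my knowledge both have remained open. Partial results on convex and mean convex domains are in \cite{FP,DPP}. For Sobolev exponents in $[2,n)$, Frank and Loss \cite{FL} proved Hardy--Sobolev--Maz'ya inequalities on arbitrary domains.

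\subsection*{New results}
We consider two types of potential.

\smallskip\noindent
\textbf{Type A.} The set $\Omega$ is arbitrary and $V=\gamma^nD^{-n}$, where $D$ is Davies' mean distance \cite{Da,Tid}:
\[
D(x)^{-n}=\frac{\int_{S^{n-1}}d_\omega(x)^{-n}\,d\omega}{\int_{S^{n-1}}|\omega_1|^n\,d\omega},\qquad
d_\omega(x)=\inf\{|t|:x+t\omega\notin\Omega\}.
\]
If $\Omega$ is convex, then $D\le d$; see \cite{FL}.

\smallskip\noindent
\textbf{Type B.} $V=\gamma^n|\nabla\rho|^n/\rho^n$, where $\rho>0$ is locally Lipschitz in $\Omega$ and, for some $\Lambda\ge1$,
\[
-\operatorname{div}(|\nabla\rho|^{n-2}\nabla\rho)\ge0\ \text{ weakly},\qquad \Lambda^{-1}\le d\,|\nabla\rho|/\rho\le\Lambda\ \text{ a.e.}
\]
This type includes the following examples.
\begin{itemize}
\item $V=\gamma^nd^{-n}$ whenever $-\Delta d\ge0$, with $\rho=d$ and $\Lambda=1$. This covers all convex domains and all weakly mean convex $C^2$ domains \cite{LLL}.
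\item $V=(2\gamma)^n(1-|x|^2)^{-n}$ on the unit ball, with $\Lambda=2$. Here $\rho$ is the last coordinate of a M\"obius map onto the upper half-space. For $n=2$ this is the potential of Wang and Ye.
\end{itemize}

For $n\ge3$ it is not clear that $H_V^{1/n}$ is a norm. In place of a completion we therefore use the relaxed energy
\[
\overline H_V(u)=\inf\big\{\liminf_k H_V(u_k):\ u_k\in C_c^\infty(\Omega),\ u_k\to u\text{ a.e.}\big\}.
\]
For $n=2$ this gives the Hilbert space used in \cite{WY}; see Remark~\ref{relax}.

\begin{thm}\label{main}
Let $n\ge2$, $|\Omega|<\infty$, $0\le\beta<n$, and let $V$ be of type A or B.
\begin{enumerate}
\item[(i)] For all $u\in C_c^\infty(\Omega)$ with $H_V(u)\le1$,
\[
\int_\Omega e^{(1-\beta/n)\alpha_n|u|^{n/(n-1)}}\frac{dx}{|x|^\beta}\le C\int_\Omega\frac{dx}{|x|^\beta}.
\]
Here $C=C(n)$ for type A and $C=C(n,\Lambda)$ for type B.
\item[(ii)] Every maximizing sequence for \eqref{HMT} has a subsequence such that $u_k\to u$ a.e.\ and $e^{\alpha|u_k|^p}\to e^{\alpha|u|^p}$ in $L^1(\Omega,\mu)$. The limit satisfies $\overline H_V(u)=1$ and maximizes $\int_\Omega e^{\alpha|u|^p}d\mu$ on $\{\overline H_V\le1\}$.
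\end{enumerate}
\end{thm}

This solves both of Nguyen's problems and contains both main theorems of \cite{WY}. If $\beta=0$ or $0\in\Omega$, the exponent cannot be increased, since it is already sharp for $V=0$. On convex domains the constant $\gamma^n$ is sharp as well \cite{MMP}.

Part (i) follows from a stronger, pointwise statement.

\begin{thm}\label{dec}
Let $V$ be of type A or B, with $|\Omega|$ possibly infinite, and let $M\ge0$. There is $c>0$, depending only on $n$, $M$ and (for type B) $\Lambda$, with the following property. For every $u\in C_c^\infty(\Omega)$ there are $w\in W^{1,n}(\Omega)$ and a number $t\ge0$ such that
\begin{equation}\label{eq:dec}
0\le w\le|u|\le w+t,\qquad \int_\Omega\big(|\nabla w|^n+MVw^n\big)\,dx+c\,t^n\le H_V(u).
\end{equation}
\end{thm}

It also gives a scale invariant inequality, valid for instance on all unbounded convex domains.

\begin{thm}\label{weighted}
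Let $V$ be of type B, with $|\Omega|$ possibly infinite, and let $q>n$. For all $u\in C_c^\infty(\Omega)$ with $H_V(u)\le1$,
\[
\int_\Omega\min(|u|,1)^q\,e^{\alpha_n|u|^p}\,\frac{dx}{d^n}\le C(n,q,\Lambda).
\]
\end{thm}

On the ball, the case $q=np$ is the inequality conjectured in \cite{MST}. On convex domains with $V=\gamma^nd^{-n}$ the statement is false for $q=n$, because it would improve the sharp Hardy constant.

\subsection*{Method}
Let $\cD$ be the space of bounded $W^{1,n}$ functions with compact support in $\Omega$. We call $0\le V\in L^1_{loc}(\Omega)$ \emph{admissible}, with constant $K\ge1$, if for all $u\in\cD$
\begin{align}
\int_\Omega|u|^n|\nabla u|^n\,dx&\le K\|u\|_\infty^n\,H_V(u),\tag{H1}\label{H1}\\
\int_\Omega V|u|^{4n}\,dx&\le K\|\nabla u\|_n^{4n}.\tag{H2}\label{H2}
\end{align}
Note that \eqref{H1} implies $H_V\ge0$. By mollification it suffices to check these conditions on $C_c^\infty(\Omega)$. For the same reason, the supremum in \eqref{HMT} is unchanged if it is taken over $\cD$.

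Section 2 shows that types A and B are admissible. We then prove \emph{Theorems \ref{main} and \ref{dec} for every admissible $V$}, with $C=C(n,K)$ and $c=c(n,K,M)$.

This generality allows further remainder terms. Suppose that $V$ is admissible, that $W\ge0$ satisfies \eqref{H2}, and that $\int W|u|^n\le(1-\delta)H_V(u)$ for some $\delta>0$. Then $H_{V+W}\ge\delta H_V$, so $V+W$ is admissible. For example, if $|\Omega|<\infty$, then $W$ may be any nonnegative constant below $\inf H_V(u)/\|u\|_n^n$, as in \cite{YZ} for the disc.

We keep the level sets of $u$ and label them by Maz'ya's capacitary parameter \cite[Chapter 2]{Ma}. This gives a problem on a half-line. There \eqref{H1} gives coercivity on bounded intervals, and \eqref{H2} makes the potential small at infinity. For extremals we follow the scheme of Carleson and Chang \cite{CC}. The level sets of the maximizing sequence itself take the place of the Green function in the transplantation method of Flucher and Lin \cite{Fl,Lin}.

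We write $a\wedge b=\min(a,b)$ and $H=H_V$.

\section{The Hardy potentials are admissible}

The first step of the next proof is the usual ground state representation; see e.g.\ \cite{BFT}.

\begin{lem}\label{gs}
Let $G$ be an open subset of a Euclidean space of any dimension. Let $\rho>0$ be locally Lipschitz in $G$ with $-\operatorname{div}(|\nabla\rho|^{n-2}\nabla\rho)\ge0$. Put
\[
X=\nabla\rho/\rho,\qquad \cE(u)=\int_G\big(|\nabla u|^n-\gamma^n|X|^n|u|^n\big).
\]
Then for every compactly supported Lipschitz $u$ we have $\cE(u)\ge0$ and, for $q>n$,
\[
\int_G\big(|X|^n|u|^q+|u|^{q-n}|\nabla u|^n\big)\le C(n,q)\,\|u\|_\infty^{q-n}\,\cE(u).
\]
\end{lem}

\begin{proof}
We may assume $0\le u\le1$. Testing the hypothesis with $\rho^{1-n}\varphi$ gives
\[
\ell(\varphi):=\int_G\big(|X|^{n-2}X\cdot\nabla\varphi-(n-1)|X|^n\varphi\big)\ge0
\]
for every compactly supported Lipschitz $\varphi\ge0$. Put $Z=\nabla u-\gamma uX$. Since $n\ge2$, vectors satisfy
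\[
|a|^n\ge|b|^n+n|b|^{n-2}b\cdot(a-b)+c_n|a-b|^n
\]
with $c_n>0$ \cite{Lq}. Taking $a=\nabla u$ and $b=\gamma uX$, we get
\[
P:=|\nabla u|^n-\gamma^{n-1}|X|^{n-2}X\cdot\nabla(u^n)+(n-1)\gamma^n|X|^nu^n\ge c_n|Z|^n.
\]
Since $(n-1)(1-\gamma)=\gamma$,
\begin{equation}\label{eq:gs}
\cE(u)=\int_GP+\gamma^{n-1}\ell(u^n)\ge c_n\|Z\|_n^n+\gamma^{n-1}\ell(u^n)\ge0 .
\end{equation}
Let $I=\int|X|^nu^q$. As $0\le u\le1$ and $q>n$, we have $u^q\le u^n$ and $u^{q-1}\le u^{q/p}$. Hence
\[
\ell(u^n)\ge\ell(u^q)=\gamma(q-n)I+q\int_G u^{q-1}|X|^{n-2}X\cdot Z\ge\gamma(q-n)I-qI^{1/p}\|Z\|_n .
\]
Young's inequality and \eqref{eq:gs} give $I\le C\cE(u)$. Finally,
$u^{q-n}|\nabla u|^n\le2^{n-1}(|Z|^n+|X|^nu^q)$.
\end{proof}

Fix a Whitney covering of $\Omega$ by balls $B_j=B(x_j,r_j)$, $r_j=d(x_j)/4$, such that the doubled balls $2B_j$ have overlap at most $C(n)$. On $2B_j$ we have $2r_j\le d\le6r_j$.

\begin{pro}
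Potentials of type A are admissible with $K=K(n)$. Potentials of type B are admissible with $K=K(n,\Lambda)$.
\end{pro}

\begin{proof}
In both cases $V\le Cd^{-n}$, so $V$ is locally bounded. Let $u\in C_c^\infty(\Omega)$.

\emph{Type B.} Lemma \ref{gs} with $q=2n$ gives \eqref{H1}. Since $H\ge0$, we also have $\int|u|^nd^{-n}\le C\|\nabla u\|_n^n$. The Sobolev inequality on $B_j$ gives
\[
\int_{B_j}|u|^{4n}d^{-n}\le C\Big(\int_{B_j}\big(|\nabla u|^n+|u|^nd^{-n}\big)\Big)^4.
\]
Summing over $j$ gives \eqref{H2}.

\emph{Type A.} Fix $\omega\in S^{n-1}$ and a line parallel to $\omega$. Apply Lemma \ref{gs} with $q=2n$ on each component of the intersection of this line with $\Omega$. If the component is the whole line, take $\rho=1$. Otherwise take $\rho=d_\omega$, which is concave there with $|\rho'|=1$ a.e. Integrating over all parallel lines, we obtain
\[
\int_\Omega|u|^n|\partial_\omega u|^n\le C\|u\|_\infty^n\int_\Omega\big(|\partial_\omega u|^n-\gamma^nd_\omega^{-n}|u|^n\big).
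\]
Now integrate in $\omega$ and use $\int|\partial_\omega u|^nd\omega=|\nabla u|^n\int|\omega_1|^nd\omega$. This gives \eqref{H1}.

For \eqref{H2} we use two known inequalities, valid for $q>n\ge2$:
\[
\int_\Omega\frac{|u|^q}{D^n}\,dx\le C(n,q)\iint_{\R^n\times\R^n}\frac{|u(x)-u(y)|^q}{|x-y|^{2n}}\,dx\,dy\le C'(n,q)\|\nabla u\|_n^q .
\]
The first is the fractional Hardy inequality for general domains \cite[Theorem 1.2]{LS}, credited there to Frank and Seiringer. We apply it on each component of $\Omega$, with the parameters $(p,\alpha)$ of that paper equal to $(q,n)$. The second is the Sobolev embedding $W^{1,n}(\R^n)\subset W^{n/q,q}(\R^n)$ \cite[Chapter VII]{Ad}, with the term $\|u\|_n$ removed by scaling. Take $q=4n$.
\end{proof}

\section{Reduction to the half-line}

From now on $V$ is admissible with constant $K$. A \emph{profile} is a bounded, nondecreasing, locally absolutely continuous function $\phi$ on $[0,\infty)$ with $\phi(0)=0$ and $\phi'\in L^n$. We write $\phi(\infty)$ for its limit and put $\phi_L(s)=\phi(s\wedge L)$.

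In this section $u$ is the absolute value of a nonzero function in $C_c^\infty(\Omega)$.

\begin{lem}\label{coord}
There are $\sigma\in(0,\infty]$, an a.e.\ finite function $U:\Omega\to[0,\sigma]$, and a profile $f$, constant on $[\sigma,\infty)$, such that $u=f(U)$ and the following hold.
\begin{enumerate}
\item[(a)] For every profile $\phi$ we have $\phi(U)\in\cD$ and $\int_\Omega|\nabla\phi(U)|^n\,dx=\int_0^\sigma\phi'^{\,n}\,ds$.
\item[(b)] For every $\beta\in[0,n)$, the function $a(s)=e^{\alpha s}\mu(\{U>s\})$ is nonincreasing on $[0,\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T=\max u$ and put
\[
m(t)=\mu(\{u>t\}),\qquad \Theta(t)=\int_{\{u=t\}}|\nabla u|^{n-1},\qquad \psi(t)=\int_0^t\Theta^{-1/(n-1)}.
\]
By Sard's theorem, for a.e.\ $t\in(0,T)$ the set $\{u=t\}$ is a smooth compact hypersurface that avoids $0$ and bounds $\{u>t\}$, and $0<\Theta(t)<\infty$.

The map $x\mapsto|x|^{-\beta/n}x$ has Jacobian $(1-\beta/n)|x|^{-\beta}$, and its differential has norm $|x|^{-\beta/n}$. Apply the isoperimetric inequality $\operatorname{Per}(E)^p\ge\alpha_n|E|$ to the image of $\{u>t\}$ under this map. With H\"older's inequality and the coarea formula this gives, for a.e.\ $t$,
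\[
\alpha\,m(t)\le\Big(\int_{\{u=t\}}|x|^{-\beta/p}\Big)^p\le\Theta(t)^{\frac1{n-1}}\int_{\{u=t\}}\frac{|x|^{-\beta}}{|\nabla u|}\le-\Theta(t)^{\frac1{n-1}}m'(t).
\]
Thus $\alpha\psi'\le(-\log m)'$ a.e. Since $-\log m$ is nondecreasing, it follows that on $[0,T)$ the function $\psi$ is finite and $e^{\alpha\psi}m$ is nonincreasing. Put $\sigma=\psi(T)$ and $U=\psi(u)$. Then (b) holds, and it implies $U<\infty$ a.e.

Since $\psi'>0$ a.e., the inverse $f$ of $\psi$ is locally absolutely continuous. Extend it by $T$ on $[\sigma,\infty)$. Then $\int_0^\infty f'^{\,n}=\int_0^T\Theta=\|\nabla u\|_n^n$, so $f$ is a profile.

For (a), the function $F=\phi\circ\psi$ is absolutely continuous on $[0,T]$. As $\psi'^{\,n-1}\Theta=1$, we have $\int_0^TF'^{\,n}\Theta=\int_0^\sigma\phi'^{\,n}<\infty$. If $F$ is Lipschitz, the left side equals $\|\nabla F(u)\|_n^n$ by the coarea formula. In general, replace $F'$ by $F'\wedge j$ and let $j\to\infty$.
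\end{proof}

For a profile $\phi$ define
\[
Q(\phi)=\int_0^\infty\phi'^{\,n}\,ds-\int_\Omega V\phi(U)^n\,dx=H(\phi(U))+\int_\sigma^\infty\phi'^{\,n}\,ds .
\]
Then $Q(\phi)\ge H(\phi(U))\ge0$ and $Q(f)=H(u)$. Directly from the definition,
\begin{equation}\label{split}
0\le Q(\phi_L)+\int_L^\infty\phi'^{\,n}\,ds-Q(\phi)\le\int_{\{U>L\}}V\phi(U)^n\,dx .
\end{equation}

\begin{lem}\label{two}
Let $\kappa=(2^nK)^{-1}$. There is $C_1=C_1(n,K)$ such that, for every profile $\phi$ and every $L\ge1$,
\begin{align}
Q(\phi_L)&\ge\kappa L^{1-n}\phi(L)^n,\label{head}\\
\int_{\{U>L\}}V\phi(U)^n\,dx&\le C_1\Big(L^{-n-2}\phi(L)^n+\int_L^\infty s^{-3}\phi'^{\,n}\,ds\Big).\label{tail}
\end{align}
\end{lem}

\begin{proof}
Apply \eqref{H1} to $\phi_L(U)$ and Lemma \ref{coord}(a) to $\phi_L^2/2$. This gives
\[
\int_0^\sigma(\phi_L\phi_L')^n\le K\phi(L)^nH(\phi_L(U)).
\]
Also $\int_\sigma^\infty(\phi_L\phi_L')^n\le\phi(L)^n\int_\sigma^\infty\phi_L'^{\,n}$. Adding these and using H\"older's inequality, we get
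\[
L^{1-n}\big(\phi(L)^2/2\big)^n\le\int_0^L(\phi\phi')^n\le K\phi(L)^nQ(\phi_L).
\]
This proves \eqref{head}.

For $s\ge1$, \eqref{H2} applied to $U\wedge s$ gives $\int_{\{U>s\}}V\le Ks^{4-4n}\le Ks^{-n-2}$. By the layer cake formula, $\int_{\{U>s\}}VU^{n-1}\le Cs^{-3}$. On $\{U>L\}$, H\"older's inequality gives
\[
\phi(U)^n\le2^{n-1}\Big(\phi(L)^n+U^{n-1}\int_L^U\phi'^{\,n}\,ds\Big).
\]
Multiply by $V$, integrate, and use Fubini's theorem to obtain \eqref{tail}.
\end{proof}

Finally, put
\[
J(v)=\int_\Omega\big(e^{\alpha|v|^p}-1\big)d\mu,\qquad
\cM(\phi)=\int_0^\infty e^{-\alpha s}\,d\big(e^{\alpha\phi^p}\big)=\alpha\int_0^\infty\big(e^{\alpha\phi^p}-1\big)e^{-\alpha s}\,ds .
\]
The layer cake formula gives
\begin{equation}\label{cake}
J(\phi(U))=\int_0^\infty a(s)\,e^{-\alpha s}\,d\big(e^{\alpha\phi(s)^p}\big).
\end{equation}
The substitution $\phi(s)=\alpha^{-1/p}\hat\phi(\alpha s)$ preserves $\int_0^\infty\phi'^{\,n}$ and reduces $\cM$ to the case $\alpha=1$. So Moser's one-dimensional lemma \cite{Mo} reads
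\begin{equation}\label{moser}
\cM(\phi)\le C(n)\qquad\text{whenever }\int_0^\infty\phi'^{\,n}\le1 .
\end{equation}

\section{The inequalities}

\begin{proof}[Proof of Theorem \ref{dec}]
Assume $u\not\equiv0$ and write $|u|=f(U)$ as in Lemma \ref{coord}. Let $L\ge1$, to be chosen below, and let $\eta(s)=L^2/s^2$ for $s\ge L$. Define a profile $\phi$ by $\phi=0$ on $[0,L]$ and $\phi'=(1-\eta)f'$ on $(L,\infty)$. Put
\[
w=\phi(U),\qquad t=f(L)+\int_L^\infty\eta f',\qquad E=\kappa L^{1-n}f(L)^n+\int_L^\infty\eta f'^{\,n}.
\]
Then $0\le w\le|u|\le w+t$. Since $\int_L^\infty\eta=L$, H\"older's inequality gives
\[
t^n\le(2L)^{n-1}\kappa^{-1}E.
\]
Since $s^{-3}\le L^{-3}\eta(s)$ for $s\ge L$, \eqref{tail} gives
\[
\int_\Omega Vw^n\le\int_{\{U>L\}}V|u|^n\le C_1\kappa^{-1}L^{-3}E .
\]
Moreover $\|\nabla w\|_n^n\le\int_L^\infty(1-\eta)f'^{\,n}$. Hence \eqref{split} and \eqref{head}, applied to $f$, yield
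\[
H(u)-\int_\Omega\big(|\nabla w|^n+MVw^n\big)\ge E-(M+1)C_1\kappa^{-1}L^{-3}E .
\]
Choose $L=L(n,K,M)$ so that the right side is at least $E/2$. Then \eqref{eq:dec} holds with $c=\frac\kappa2(2L)^{1-n}$.
\end{proof}

We record two consequences for $H(u)\le1$. Let $N^n=\int(|\nabla w|^n+MVw^n)$ and $v=w/N$, with $v=0$ if $w=0$. H\"older's inequality for sums gives
\[
|u|\le Nv+t\le(N^n+ct^n)^{1/n}(v^p+c^{-p/n})^{1/p}.
\]
Therefore
\begin{equation}\label{point}
|u|^p\le v^p+c^{-1/(n-1)},\qquad \int_\Omega\big(|\nabla v|^n+MVv^n\big)\le1,\qquad v\ge w .
\end{equation}
Next, let $M\ge1$ and $b\ge2c^{-1/n}$. Then $t\le b/2$, so $|u|\le2w$ on $\{|u|>b\}$. Therefore
\begin{equation}\label{trunc}
H(|u|\wedge b)+\|\nabla(|u|-b)_+\|_n^n=H(u)+\int_\Omega V(|u|^n-b^n)_+\le1+2^n .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Take $M=0$. By construction, the function $v$ in \eqref{point} equals $\tilde\phi(U)$ for a profile $\tilde\phi$ that is constant on $[\sigma,\infty)$. Thus $\int_0^\infty\tilde\phi'^{\,n}\le1$. Since $a\le a(0)\le\mu(\Omega)$, \eqref{cake} and \eqref{moser} give $J(v)\le C(n)\mu(\Omega)$. The claim follows from \eqref{point} and $\alpha\le\alpha_n$.
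\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}]
Take $M=(6n\Lambda/\gamma)^n$, so that $MV\ge(n/r_j)^n$ on each $2B_j$. Let $b=2\max(1,c^{-1/n})$. By Lemma \ref{gs} and \eqref{trunc}, $\int(|u|\wedge b)^qd^{-n}\le C$. This bounds the integral over $\{|u|\le b\}$.

On $\{|u|>b\}$ we have $v\ge w\ge1$. Hence \eqref{point} gives $e^{\alpha_n|u|^p}\le C\Phi(\alpha_nv^p)$ there, where $\Phi(z)=\sum_{k\ge n-1}z^k/k!$. Put
\[
E_j=\int_{2B_j}\big(|\nabla v|^n+MVv^n\big),\qquad \zeta_j=1\wedge\big(|x-x_j|/r_j-1\big)_+,\qquad v_j=(1-\zeta_j^n)v .
\]
Then $E_j\le1$ and $\sum_jE_j\le C(n)$. Also $v_j\in W_0^{1,n}(2B_j)$ and $v_j=v$ on $B_j$. Where $0<\zeta_j<1$, convexity gives
\[
|\nabla v_j|^n\le\Big((1-\zeta_j^n)|\nabla v|+\zeta_j^n\,\frac{nv}{r_j\zeta_j}\Big)^n\le|\nabla v|^n+(n/r_j)^nv^n .
\]
Thus $\|\nabla v_j\|_n^n\le E_j$. If $E_j>0$, apply Moser's inequality on $2B_j$ to $E_j^{-1/n}v_j$, and use $\Phi(\varepsilon z)\le\varepsilon^{n-1}\Phi(z)$ with $\varepsilon=E_j^{1/(n-1)}\le1$. We obtain
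\[
\int_{B_j}\Phi(\alpha_nv^p)\,d^{-n}\,dx\le C(n)E_j ,
\]
which is trivial if $E_j=0$. Summing over $j$ completes the proof.
\end{proof}

\section{Extremals}

Let $\Gamma=\exp\big(1+\frac12+\dots+\frac1{n-1}\big)$. We need two one-dimensional facts.

\begin{lem}\label{cc}
If $h_k$ are profiles with $\int_0^\infty h_k'^{\,n}\le1$ and $h_k\to0$ pointwise, then $\limsup\cM(h_k)\le\Gamma$.
\end{lem}

\begin{proof}
Pass to a subsequence that realizes the upper limit. Carleson and Chang \cite{CC} proved the bound when $\int_0^\infty h_k'^{\,n}=1$ and $\int_0^Ah_k'^{\,n}\to0$ for every $A$. If $\int_A^\infty h_k'^{\,n}\to1$ for every $A$, apply their result to $h_k/\|h_k'\|_n\ge h_k$.

Otherwise there are $A,\delta>0$ with $\int_A^\infty h_k'^{\,n}\le1-\delta$ along a subsequence. Then $h_k(s)\le A^{1/p}+(1-\delta)^{1/n}s^{1/p}$, and $\cM(h_k)\to0$ by dominated convergence.
\end{proof}

The next test function is the usual truncated Liouville bubble.

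\begin{lem}\label{bubble}
For every $g\ge g_0(n,\alpha)$ there is a profile $\chi$, linear on $[0,g]$, such that
\[
\int_0^\infty\chi'^{\,n}=1,\qquad \chi(g)\ge g\,(2g)^{-1/n},\qquad \int_g^\infty e^{-\alpha s}\,d\big(e^{\alpha\chi^p}\big)\ge\Gamma(1-g^{-2}).
\]
\end{lem}

\begin{proof}
We prove the last bound with an error exponentially small in $g$, so by scaling we may take $\alpha=1$. Put
\[
y(s)=\big(1+e^{(s-2g)/(n-1)}\big)^{-1},\qquad \varepsilon=e^{-g/(n-1)},\qquad y_0=y(g)=(1+\varepsilon)^{-1}.
\]
Then $(n-1)y'=-y(1-y)$, and so
\[
N:=g+\int_g^\infty y^n\,ds=g+(n-1)\int_0^{y_0}\frac{y^{n-1}}{1-y}\,dy=2g-(n-1)\log\Gamma+O(\varepsilon).
\]
In particular $3g/2\le N\le2g$ for large $g$. Let $\chi'=N^{-1/n}$ on $[0,g]$ and $\chi'=N^{-1/n}y$ on $(g,\infty)$. The first two assertions follow.

For $s\ge g$ we have $N^{1/n}\chi=s+(n-1)\log(y/y_0)$. By Young's inequality,
\[
\chi^p-s\ge pN^{1/n}\chi-\frac N{n-1}-s\ge\frac{s-2g}{n-1}+n\log y+\log\Gamma-C\varepsilon .
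\]
Also
\[
\int_g^\infty e^{(s-2g)/(n-1)}y^n\,ds=(n-1)\int_0^{y_0}y^{n-2}\,dy=y_0^{n-1}.
\]
Integrating by parts, we conclude that
\[
\int_g^\infty e^{-s}\,d\big(e^{\chi^p}\big)=\int_g^\infty e^{\chi^p-s}\,ds-e^{\chi(g)^p-g}\ge\Gamma(1-C\varepsilon)-e^{\chi(g)^p-g}.
\]
The last term is exponentially small, since $\chi(g)^p=g(g/N)^{1/(n-1)}\le(2/3)^{1/(n-1)}g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $S=\sup\{J(v):v\in\cD,\ H(v)\le1\}$. Since $\mu(\Omega)<\infty$, part (i) gives $0<S<\infty$. Let $u_k\in C_c^\infty(\Omega)\setminus\{0\}$ satisfy $H(u_k)\le1$ and $J(u_k)\to S$.

\medskip\noindent
\emph{Step 1: convergence almost everywhere.} By \eqref{trunc} and \eqref{H1}, the functions $(u_k^\pm\wedge b)^2$ and $(u_k^\pm-b)_+$ have gradients bounded in $L^n$. As $|\Omega|<\infty$, they are bounded in $W_0^{1,n}(\Omega)$. By Rellich's theorem, a subsequence of $u_k$ converges a.e.\ to a finite function $u$.

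\medskip\noindent
\emph{Step 2: compactness if $u\ne0$.} This is a variant of Lions' lemma \cite{Lio}. Let $w_k,t_k$ be given by Theorem \ref{dec} with $M=0$. We have $|u_k|\wedge1\le(w_k\wedge1)+t_k$, and $\||u_k|\wedge1\|_n$ has a positive limit. By Poincar\'e's inequality there is $\delta\in(0,1)$ such that
\[
\|\nabla(w_k\wedge1)\|_n^n+ct_k^n\ge\delta\quad\text{for large }k.
\]
So $z_k=(w_k-1)_+$ satisfies $\|\nabla z_k\|_n^n\le1-\delta$ and $|u_k|\le z_k+C$. For $1<r<(1-\delta)^{-p/n}$ it follows that
\[
r|u_k|^p\le(1-\delta)^{-p/n}z_k^p+C.
\]
By part (i) for the admissible potential $0$, the sequence $e^{\alpha|u_k|^p}$ is bounded in $L^r(\mu)$. It therefore converges in $L^1(\mu)$, and $J(u)=S$.

By homogeneity and Fatou's lemma, $J\le S$ on $\{\overline H_V\le1\}$. So $u$ is a maximizer on this set. Also $\overline H_V(u)=1$, since otherwise a multiple of $u$ would give a larger value.

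\medskip
It remains to exclude the case $u=0$. Assume that $u_k\to0$ a.e., and replace $u_k$ by $|u_k|$. Let $U_k,f_k,a_k,Q_k$ be the objects of Section 3 for $u_k$. The functions $a_k$ are nonincreasing and bounded by $\mu(\Omega)$. By Helly's theorem we may assume that $a_k\to a$ pointwise. Put $a_\infty=\lim_{s\to\infty}a(s)$.

Fix a large $L$ and define $g_k$ by
\[
g_k^{1-n}=\inf\{Q_k(\phi):\ \phi\text{ a profile},\ \phi=1\text{ on }[L,\infty)\}.
\]
The profile $(s/L)\wedge1$ and \eqref{head} show that $L\le g_k\le\kappa^{-1/(n-1)}L$. Along a further subsequence, depending on $L$, we have $g_k\to g$. The number $a_\infty$ does not depend on $L$.

\medskip\noindent
\emph{Step 3: an upper bound for $S$.} By \eqref{split} and \eqref{tail},
\[
1\ge Q_k(f_k)\ge\big(g_k^{1-n}-C_1L^{-n-2}\big)f_k(L)^n+\int_L^\infty(1-C_1s^{-3})f_k'^{\,n}\,ds .
\]
Since $g_k$ is comparable to $L$, there are $C_2$ and $L_0$, depending only on $n$ and $K$, such that for $s\ge L\ge L_0$
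\[
g_k^{1-n}-C_1L^{-n-2}\ge(g_k+C_2L^{-2})^{1-n},\qquad 1-C_1s^{-3}\ge(1+C_2s^{-3})^{1-n}.
\]
For $s\ge L$ put
\[
\tau_k(s)=g_k+C_2L^{-2}+\int_L^s(1+C_2r^{-3})\,dr .
\]
Then $s\le\tau_k(s)\le s+g_k-L+2C_2L^{-2}$. Let $h_k$ be the profile that is linear on $[0,\tau_k(L)]$ and satisfies $h_k(\tau_k(s))=f_k(s)$ for $s\ge L$. The inequalities above give
\[
\int_0^\infty h_k'^{\,n}=\tau_k(L)^{1-n}f_k(L)^n+\int_L^\infty\tau_k'^{\,1-n}f_k'^{\,n}\,ds\le1 .
\]

Let $R\ge L$. Splitting the integral \eqref{cake} at $R$ and using the monotonicity of $a_k$, we get
\[
J(u_k)\le J\big(u_k\wedge f_k(R)\big)+a_k(R)\,e^{\alpha(g_k-L+2C_2L^{-2})}\cM(h_k).
\]
Since $f_k(R)\le\tau_k(R)^{1/p}$ is bounded in $k$, the first term tends to $0$ by bounded convergence. Letting $k\to\infty$ and then $R\to\infty$ gives
\[
S\le a_\infty e^{\alpha(g-L+2C_2L^{-2})}\limsup_k\cM(h_k).
\]
By \eqref{moser} and $S>0$, this forces $a_\infty>0$. Hence, for each $s$, the quantity
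\[
\mu(\{u_k\ge f_k(s)\})\ge e^{-\alpha s}a_k(s)
\]
has a positive lower limit. As $u_k\to0$ in $\mu$-measure, we conclude that $f_k(s)\to0$. Since $h_k(s)\le f_k(s)$ for $s\ge L$, also $h_k\to0$ pointwise. Lemma \ref{cc} now gives
\begin{equation}\label{upper}
a_\infty\,e^{\alpha(g-L)}\,\Gamma\ge S\,e^{-2\alpha C_2L^{-2}} .
\end{equation}

\medskip\noindent
\emph{Step 4: a lower bound for $S$.} Choose profiles $\phi_k$, equal to $1$ on $[L,\infty)$, with $Q_k(\phi_k)\to g^{1-n}$. Replacing $\phi_k'$ by its decreasing rearrangement on $[0,L]$ preserves $\int\phi_k'^{\,n}$ and does not decrease $\phi_k$. As $V\ge0$, it does not increase $Q_k(\phi_k)$. So we may assume that $\phi_k$ is concave, and then $\phi_k(1)\ge1/L$.

Take $L\ge g_0$, and let $\chi$ be given by Lemma \ref{bubble} for our $g\ge L$. Define profiles
\[
\chi_k(s)=\begin{cases}\chi(g)\,\phi_k(s),&s\le L,\\ \chi(s-L+g),&s\ge L.\end{cases}
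\]
By \eqref{split} and the linearity of $\chi$ on $[0,g]$,
\[
\limsup_kH(\chi_k(U_k))\le\limsup_kQ_k(\chi_k)\le g^{1-n}\chi(g)^n+\int_g^\infty\chi'^{\,n}=1 .
\]
Hence $S\ge J(r\chi_k(U_k))$ for each $r\in(0,1)$ and all large $k$. In \eqref{cake} keep only the intervals $[0,1]$ and $[L,\infty)$. Since $\chi_k(1)\ge\chi(g)/L\ge(2g)^{-1/n}$, this gives
\[
S\ge a_k(1)\,\alpha e^{-\alpha}r^p(2g)^{-\frac1{n-1}}+\int_L^\infty a_k(s)\,e^{-\alpha s}\,d\big(e^{\alpha r^p\chi(s-L+g)^p}\big).
\]
Let $k\to\infty$ and then $r\to1$, by dominated convergence. Using $a\ge a_\infty$ and Lemma \ref{bubble}, we obtain
\[
S\ge a_\infty\,\alpha e^{-\alpha}(2g)^{-\frac1{n-1}}+a_\infty\,e^{\alpha(g-L)}\,\Gamma\,(1-L^{-2}).
\]
Combining this with \eqref{upper} and $g\le\kappa^{-1/(n-1)}L$ yields
\[
S\ge c'a_\infty L^{-\frac1{n-1}}+S\,(1-C'L^{-2}),
\]
where $c',C'>0$ do not depend on $L$. Since $a_\infty>0$ and $\frac1{n-1}<2$, this is false for large $L$. Thus $u\neq0$, and Step 2 completes the proof.
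\end{proof}

\begin{rem}[The space of the extremals]\label{relax}
Let $|\Omega|<\infty$ and let $V$ be of type A or B. Then $\overline H_V=H_V$ on $C_c^\infty(\Omega)$, and $\{\overline H_V<\infty\}\subset W^{1,n}_{loc}(\Omega)$.

To see this, let $\zeta\in C_c^\infty(\Omega)$ with $0\le\zeta\le1$. From \eqref{eq:gs} we have $\cE(u)\ge\int\zeta P+\gamma^{n-1}\ell(\zeta|u|^n)$. Expanding, and averaging over lines for type A, we get
\[
\int_\Omega\zeta\big(|\nabla u|^n-V|u|^n\big)\le H(u)+C\int_\Omega|u|^nd^{1-n}|\nabla\zeta| .
\]
Also $\|u\|_n^n\le C_\Omega H(u)$, by Theorem \ref{dec} and Poincar\'e's inequality. So if $u_k\to u$ a.e.\ and $H(u_k)$ is bounded, then $u_k\to u$ weakly in $W^{1,n}_{loc}$ and strongly in $L^n_{loc}$. If $u\in C_c^\infty(\Omega)$, taking $\zeta=1$ near its support gives $H(u)\le\liminf H(u_k)$. Both claims follow.

For $n=2$, $H$ is the closable form of the positive operator $-\Delta-V$ on $C_c^\infty(\Omega)$. Its completion embeds in $L^2(\Omega)$, and by weak compactness this completion is exactly $\{\overline H_V<\infty\}$, with squared norm $\overline H_V$.
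\end{rem}

\end{document}
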